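\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\g{\mathfrak g}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\cY{\mathcal Y}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\Pf{\operatorname{Pf}}
\def\Res{\operatorname{Res}}
\def\tr{\operatorname{tr}}
\def\Syl{\operatorname{Syl}}
\def\diag{\operatorname{diag}}
\def\lc{\operatorname{lc}}
\def\ini{\operatorname{in}}

\begin{document}
\title[Centralizers in orthogonal Lie algebras]{Elementary invariants for centralizers in orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nilpotent element of $\mathfrak{so}_N$, we give an explicit finite set of generators for the center of the enveloping algebra of its centralizer. We also determine the Jordan types for which this center is a polynomial algebra, and give free generators for them. This decides Premet's conjecture for every nilpotent element of a classical Lie algebra.
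\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ be a partition of $N$, and let $F$ be an algebraically closed field of characteristic zero. Let $e$ be a nilpotent element of Jordan type $\lambda$ in a classical Lie algebra $\g$ over $F$. Write $\g_e$ for its centralizer and $Z(\g_e)$ for the center of $U(\g_e)$. Premet conjectured that the algebra $S(\g_e)^{\g_e}=\operatorname{gr}Z(\g_e)$ is always polynomial. Panyushev, Premet and Yakimova \cite{PPY} proved this in types $A$ and $C$, and for some elements in the other types. For $\g=\mathfrak{gl}_N$, Brown and Brundan \cite{BB} wrote down free generators of $Z(\g_e)$.

The conjecture is false in type $E_8$ \cite{Y2}, and it is false for orthogonal Lie algebras too. Charbonnel and Moreau \cite{CM1,CM2} studied a sufficient condition for polynomiality, and verified it for several families of partitions. They also proved the conjecture for $\mathfrak{so}_N$ with $N\le13$, and disproved it for $\lambda=(3,3,2,2,2,2)$. As far as we know, neither a classification nor finite generation has been established in types $B$ and $D$. In this article we describe $Z(\g_e)$ for \emph{every} nilpotent $e\in\g=\mathfrak{so}_N$.

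We need some notation to state the result. From now on each even part of $\lambda$ has even multiplicity. Group the indices of the even parts into pairs $\{i,i+1\}$ with $\lambda_i=\lambda_{i+1}$. Let $i'$ be the partner of $i$, with $i'=i$ if $\lambda_i$ is odd. Call $d$ \emph{split} if $d'=d+1$. Put $[d]=\{1,\dots,d\}$, $\lambda_I=\sum_{i\in I}\lambda_i$, $\Lambda_d=\lambda_{[d]}$, $\lambda_0=\infty$ and $\lambda_{n+1}=0$. Then $\Lambda_d-d$ is odd exactly when $d$ is split.

Let $J$ be the block diagonal $n\times n$ matrix with a block $(1)$ for each odd part and a block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for each pair. Put $B=\diag(u^{\lambda_1},\dots,u^{\lambda_n})J$. For a matrix of Laurent series let $M^*(u)=M(-u)^T$, so that $B^*=-B$. The space $V=F[[u]]^n/BF[[u]]^n$ carries the non-degenerate symmetric form $\Res_{u=0}v^*B^{-1}w$. We take $\g=\mathfrak{so}(V)$, and we take $e$ to be multiplication by $u$. With $e_{i,j}$ denoting matrix units, $\g_e$ is spanned by the endomorphisms
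$$
x_{i,j;r}=\tfrac12B\big(u^{-r-1}e_{j,i}+(-u)^{-r-1}e_{i,j}\big),\qquad 0\le r<\min(\lambda_i,\lambda_j),
$$
subject only to $x_{j,i;r}=(-1)^{r+1}x_{i,j;r}$. For $r\ge\min(\lambda_i,\lambda_j)$, let $x_{i,j;r}$ be \emph{auxiliary variables} subject to the same relation. Let $\cS\supseteq S(\g_e)$ be the resulting polynomial algebra. The matrix $X$ with entries $\sum_{r\ge0}x_{i,j;r}u^r$ satisfies $X^*=-X$. Define $P_d=\sum_rP_{d,r}u^r$ by
\begin{equation}\label{P}
\det(B+zX)=\sum_{d=0}^nz^du^{N-\Lambda_d}P_d,\quad\text{that is,}\quad
P_d=\sum_{|I|=d}u^{\Lambda_d-\lambda_I}\det(J^{-1}X)_{I,I}.
\end{equation}
Then $P_{d,r}=0$ unless $r\equiv\Lambda_d\pmod2$. There are three families of generators.

First, let $\cY$ consist of the $P_{d,r}$ with $0<r<\lambda_d$ and $r\equiv\Lambda_d\pmod 2$, together with the $P_{d,0}$ for which $d$ is even and $\lambda_d=\lambda_{d+1}$ is odd.

Second, suppose that $2\le2k\le n$, that $2k$ is not split, and that $\lambda_{2k},\lambda_{2k+1}$ are not equal odd numbers. Define the \emph{Pfaffian}
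$$
p_k=\sum_{|I|=2k,\ I'=I,\ \lambda_I=\Lambda_{2k}}\Pf X(0)_{I,I}.
$$
Also put $p_0=1$.

For the third family, call an interval $[a,b]$ of integers, with $0\le a<b$, a \emph{segment} if $\lambda_{2a}>\lambda_{2a+1}=\dots=\lambda_{2b}>\lambda_{2b+1}$ and $\lambda_{2b}$ is even. To a segment we attach $m=b-a$ and the polynomials
$$
Q=\sum_{k=a}^bp_kz^{k-a},\qquad H=\sum_{d=2a}^{2b}h_dz^{d-2a},\qquad\text{where }h_d=P_{d+1,\lambda_{d+1}},\ h_n=0.
$$
Put $\kappa=m$ if $2b<n$ and $\kappa=m-1$ if $2b=n$, so that $\deg H\le m+\kappa$. A \emph{chain} $C$ is a sequence of segments $[a_0,a_1],\dots,[a_{s-1},a_s]$. For a chain, $m,\kappa,Q,H$ denote the corresponding $s$-tuples.

Given $r\in\mathbb Z_{\ge0}^s$, let $\Gamma(r)$ be the space of tuples of polynomials $(G_1,\dots,G_s)$ such that $\deg G_t\le r_t$ and, for $t<s$, the coefficient of $z^{r_t}$ in $G_t$ equals $G_{t+1}(0)$. Its coordinates are the coefficients, listed in order, with each shared coefficient listed once. Tuples are multiplied componentwise. Extending scalars as necessary, we have $Q\in\Gamma(m)$ and $H\in\Gamma(m+\kappa)$. For $j=(j_1,\dots,j_s)$ with $1\le j_t\le m_t$, let $\Syl(C,j)$ be the matrix of
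$$
\Gamma(\kappa+j-1)\oplus\Gamma(j-1)\to\Gamma(m+\kappa+j-1),\qquad(K,L)\mapsto KQ+LH,
$$
with rows indexed by the basis of the source. We speak of its $Q$-rows and its $H$-rows. For one segment this is the Sylvester matrix with rows $z^iQ$ $(0\le i<\kappa+j)$ and $z^iH$ $(0\le i<j)$. In general it is made from these matrices by identifying the last $Q$-row, $H$-row and column of each with the first $Q$-row, $H$-row and column of the next.

\vspace{2mm}
\noindent{\bf Main Theorem.} {\em Let $e\in\mathfrak{so}_N$ be nilpotent of Jordan type $\lambda$.
\begin{itemize}
\item[(i)] The elements of $\cY$, the Pfaffians $p_k$, and the maximal minors of the matrices $\Syl(C,j)$ lie in $S(\g_e)$ and generate $S(\g_e)^{\g_e}$. Their symmetrizations generate $Z(\g_e)$.
\item[(ii)] Each of $Z(\g_e)$ and $S(\g_e)^{\g_e}$ is a polynomial algebra if and only if
\begin{equation}\tag{$*$}
\lambda_d=\lambda_1\text{ for all even $0<d<n$ such that $\Lambda_{d-1}$ and $\Lambda_{d+1}$ are even.}
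\end{equation}
In that case, {\rm(i)} gives algebraically independent generators if we keep only the minors listed in {\rm(a)--(c)} below.
\end{itemize}}
\vspace{2mm}

The sum $\Lambda_{2k-1}$ is even exactly when $[k-1,k]$ lies in a segment. So $(*)$ says that every maximal chain has one of the following three shapes. In each case we use $j=(1,\dots,1)$, and we label a column by $d$ if its entry in the $H$-row is $h_d$.
\begin{itemize}
\item[(a)] One segment $[a,a+1]$ with $a>0$. The matrix is square, and we keep its determinant.
\item[(b)] One segment $[0,m]$. We keep the $m$ minors on the columns $0,\dots,\kappa,d$, for $\kappa<d\le\kappa+m$.
\item[(c)] Two segments $[0,m],[m,m+1]$. We keep the minors (b) of the first segment, and the minor of the whole chain that omits exactly the columns $m+1,\dots,2m$.
\end{itemize}
For example, $(4,4,2,2,1)$ has shape (c). The partition $(3,3,2,2,2,2)$ fails $(*)$ at $d=4$. Its invariants are generated by $P_{1,1},P_{2,2},p_1,p_2,p_3$, the four maximal minors of
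$$
\begin{pmatrix}p_1&p_2&p_3&0\\0&p_1&p_2&p_3\\h_2&h_3&h_4&h_5\end{pmatrix},
$$
and the resultant of $Q$ and $H$. By (i), the auxiliary variables may be set to zero in all such formulas.

Several ingredients have precedents. The analogs of the $P_{d,r}$ for $\mathfrak{gl}_N$ are the elementary invariants of \cite{BB}. The fact that certain leading terms of characteristic polynomials in type $D$ are perfect squares, as in (\ref{square}) below, is known from work on the Hitchin map \cite{BK,BDDP,DDD}. For a single segment, the ring studied in \S3 is a Cox ring, which Benoist \cite{Be} showed by birational methods to be finitely generated. Our filtration of that ring by leading monomials is modeled on the filtration of a Coulomb branch by dominant coweights \cite{BFN}. We do not treat the exceptional types. Also, our central elements are symmetrizations, and we give no ordered formula of Capelli type like the one in \cite{BB}.

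In \S2 we identify $S(\g_e)^{\g_e}$ with the invariants of the substitutions $H\mapsto H+KQ$. In \S3 we show that these invariants are generated by Sylvester minors. In \S4 we decide when they form a polynomial algebra.

\section{Reduction to a unipotent group}

Let $\cP\subseteq\cS$ be the subalgebra generated by $\cY$, the $p_k$ with $k>0$, and the $h_d$ with $d<n$ that belong to segments. Let $G$ be the product of the additive groups $\Gamma(\kappa)$ over all maximal chains. This section is devoted to the following theorem.

\begin{Theorem}\label{red}
The given generators of $\cP$ are algebraically independent. Let $G$ act on $\cP$ by $H\mapsto H+KQ$ on each maximal chain, fixing $\cY$ and the $p_k$. Then $S(\g_e)^{\g_e}=\cP^G$.
\end{Theorem}

For a segment $[a,b]$, consider the skew-symmetric matrix
$$
\Theta=X(0)_{[2b],[2b]}+z^{-1}(0_{2a}\oplus J_{I,I}),\qquad I=[2b]\setminus[2a].
$$
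Expanding in powers of $z^{-1}$ gives $\Pf\Theta=z^{-m}Q$ and $\det\Theta=\sum_{d=2a}^{2b}P_{d,0}z^{d-2b}$. Hence
\begin{equation}\label{square}
Q^2=\sum_{d=2a}^{2b}P_{d,0}z^{d-2a}.
\end{equation}
If $p_k$ belongs to no segment, then $\lambda_{2k}>\lambda_{2k+1}$ and $p_k^2=P_{2k,0}$.

\begin{Lemma}\label{inv}
The adjoint action of each element of $\g_e$ extends to a derivation of $\cS$ that kills all the $P_{d,r}$ and $p_k$.
\end{Lemma}

\begin{proof}
An endomorphism of $V$ commuting with $e$ is induced by a matrix $BC$, where $C_{i,j}\in u^{-\min(\lambda_i,\lambda_j)}F[[u]]$, and $C$ is unique modulo matrices over $F[[u]]$. Since $(v,BCw)=\Res v^*Cw$, the endomorphism is skew exactly when $C$ can be chosen with $C^*=C$. This justifies the description of $\g_e$ in \S1. It also shows that $BC\in\g_e$ is the linear element $\Res\tr(CX)$ of $\cS$.

The bracket of $BC$ and $BC'$ is therefore $\Res\tr\big(C'(XCB-BCX)\big)$. So $\operatorname{ad}(BC)$ extends to the derivation
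\begin{equation}\label{der}
X\mapsto XCB-BCX.
\end{equation}
This sends $B+zX$ to $(B+zX)CB-BC(B+zX)$, so it kills $\det(B+zX)$. It kills the $p_k$ too, because they are algebraic over the algebra generated by the $P_{d,0}$.
\end{proof}

\begin{Lemma}\label{aux}
Let $\partial$ be the partial derivative with respect to an auxiliary variable. Then $\partial$ kills $\cY$ and the $p_k$. On each chain, $\partial H=KQ$ for some $K\in\Gamma(\kappa)\otimes\operatorname{Frac}\cS$.
\end{Lemma}

\begin{proof}
The entry $Z_{i,j}$ of $Z=\partial X$ is divisible by $u^{\min(\lambda_i,\lambda_j)}$. For $|I|=d$ we have $\lambda_I-\min_{i\in I}\lambda_i\le\Lambda_{d-1}$. So (\ref{P}) shows that $u^{\lambda_d}$ divides $\partial P_d$. Thus $\partial$ kills $\cY$. The $p_k$ involve only $X(0)$, so they are killed as well.

Take a segment $[a,b]$, and put
$$
\mu=\lambda_{2b},\qquad M=z^{-1}u^{-\mu}B+X,\qquad D=\diag(u^{\max(\mu-\lambda_i,0)}).
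$$
The matrices $DM$ and $MD$ have no pole at $u=0$. Their values there are block triangular, with diagonal blocks $\Theta$ and $z^{-1}J_{I,I}$ for $I=[n]\setminus[2b]$. The entries of $\Pf(\Theta)\Theta^{-1}$ are polynomials in those of $\Theta$. Hence $(DM)^{-1}$ and $(MD)^{-1}$ are power series in $u$ whose constant terms have entries in $Q^{-1}\cS[z^{\pm1}]$.

Now $\partial\det(DM)=\det(DM)\sum_{i,j}(M^{-1})_{j,i}Z_{i,j}$. In this sum, use $M^{-1}=(DM)^{-1}D$ when $\lambda_i\le\lambda_j$, and use $M^{-1}=D(MD)^{-1}$ otherwise. We find that the sum is divisible by $u^\mu$, and that its $u^\mu$-coefficient lies in $Q^{-1}\cS[z^{\pm1}]$. The constant term of $\det(DM)$ is $z^{2a-n}Q^2$. So the $u^\mu$-coefficient of $\partial\det(DM)$ lies in $Q\cS[z^{\pm1}]$.

On the other hand,
$$
\det(DM)=\sum_dz^{d-n}u^{c_d}P_d,\qquad c_d=(d-2b)\mu-\Lambda_d+\Lambda_{2b}.
$$
Here $c_d\ge0$, with equality exactly when $2a\le d\le2b$, and $c_d+\lambda_d=c_{d-1}+\mu$. As $u^{\lambda_d}$ divides $\partial P_d$, the coefficient in question is $z^{2a+1-n}\partial H$. Since $p_a$ and $p_b$ are non-zero, $\partial H=KQ$ for a polynomial $K$ of degree at most $\kappa$ over $\operatorname{Frac}\cS$. If two segments meet at $b$, the two coefficients of $K$ that are required to agree both equal $\partial h_{2b}/p_b$.
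\end{proof}

To see that there are no other invariants, we degenerate the $P_d$ to leading minors. Put $\pi_k=\Pf X(0)_{[2k],[2k]}$ and
$$
\Delta_d=\sum_r\Delta_{d,r}u^r=
\begin{cases}
\det X_{[d],[d]}&\text{if $d$ is not split,}\\
\det X_{[d],[d]'}-\det X_{[d]',[d]}&\text{if $d$ is split.}
\end{cases}
$$
In the second case $[d]'=[d-1]\cup\{d+1\}$. Let $\cD$ be the algebra generated by the $\pi_k$ with $2k\in[n]$ not split, and the $\Delta_{d,r}$ with $r>0$ and $r\equiv\Lambda_d\pmod2$.

\begin{Lemma}\label{slice}
These generators of $\cD$ are algebraically independent, and $\cD$ is algebraically closed in $\cS$.
\end{Lemma}

\begin{proof}
We construct matrices $X=-X^*$ over $F[[u]]$ at which the generators take prescribed values. Let $q_k$ be the value prescribed for $\pi_k$, and put $q_k=1$ if $k=0$ or $2k$ is split. Let $T_d$ be the series whose coefficients in positive degrees are those prescribed for $\Delta_d$. Its constant term is taken to be $q_k^2$ if $d=2k$ is not split, $2q_{k-1}q_k$ if $d=2k-1$ is split, and $0$ otherwise. The series $T_d$ has the parity of $\Lambda_d$. Put $E_k=1$ if $k=0$ or $2k$ is split, and $E_k=T_{2k}$ otherwise.

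We look for blocks $Y_k=\left(\begin{smallmatrix}\varphi&\chi\\-\chi&\psi\end{smallmatrix}\right)$, with $\varphi,\psi$ odd and $\chi$ even, such that
\begin{equation}\label{blocks}
\varphi\psi+\chi^2=\frac{E_k}{E_{k-1}},\qquad
\frac{T_{2k-1}}{E_{k-1}}=\begin{cases}\varphi&\text{if $2k-1$ is not split,}\\2\chi&\text{if $2k-1$ is split.}\end{cases}
\end{equation}
If $n=2k-1$, the last block is just $(T_n/E_{k-1})$. The direct sum $Y$ of such blocks has $\Delta_d(Y)=T_d$, except when $d$ is even and split. Replacing $Y$ by $L^*YL$, with $L$ block upper unitriangular, does not change $\Delta_d$ for the non-exceptional $d$. We finish each construction below by passing from $Y$ to
$$
X=L^*YL,\qquad L=1+\tfrac12\sum_{2k\text{ split}}T_{2k}\,e_{2k,2k+1}.
$$
This leaves the $\pi_k$ unchanged. If $2k$ is split and $Y$ is block diagonal with respect to $[2k]$ and its complement, then $\det X_{[2k],[2k]'}=\frac12E_kT_{2k}=\frac12T_{2k}$. Applying $*$ gives $\det X_{[2k]',[2k]}=-\frac12T_{2k}$. So $\Delta_{2k}(X)=T_{2k}$ too.

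Suppose first that all the $q_k$ are non-zero. If $2k-1$ is not split, take $\psi=0$ and $\chi(0)=q_k/q_{k-1}$. If it is split, take $\varphi=u$. Then (\ref{blocks}) has a unique solution in $F[[u]]$, and $\chi(0)=q_k/q_{k-1}$ in both cases. So $X$ has the prescribed values, which proves independence.

The coefficients of this $X$ are polynomials in the prescribed values and the $q_k^{-1}$. They therefore define a $\cD$-algebra homomorphism $\sigma$ from $\cS$ to the localization of $\cD$ at its generators $\pi_k$. If $f\in\cS$ is algebraic over $\cD$, then $\sigma$ induces a homomorphism of fields $(\operatorname{Frac}\cD)[f]\to\operatorname{Frac}\cD$, so $f=\sigma(f)$. Thus $f=g/\prod\pi_k^{a_k}$, where $g\in\cD$ is not divisible in $\cD$ by any $\pi_k$ with $a_k>0$. If $a_k>0$, then $g$ vanishes at every matrix with $\pi_k=0$. To rule this out, it is enough to attain a dense set of values with $q_k=0$.

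So let $q_k=0$, where $2k$ is not split, and let the other $q_i$ be non-zero. Assume that $T_{2k}$ has order exactly $2$ in $u$. Assume also that $T_d$ has order exactly $1$ for each $d=2k\pm1$ in $[n]$ that is not split. Choose all blocks other than $Y_k$ and $Y_{k+1}$ as before. For these two, solve (\ref{blocks}) with $\chi=0$ in the non-split case. In the split case take $\varphi=u$ for $Y_k$, and $\varphi=u^{-1}$ for $Y_{k+1}$.

Then $Y_k$ is regular and vanishes at $u=0$, so we are done if $n=2k$. Otherwise, both $Y_k^{-1}$ and $Y_{k+1}$ have simple poles with invertible diagonal residues. Choose a constant diagonal matrix $W$, of size $2\times1$ if $n=2k+1$, so that $Y_{k+1}-W^TY_k^{-1}W$ is regular. Replace $Y_k\oplus Y_{k+1}$ by the regular matrix
$$
\begin{pmatrix}Y_k&W\\-W^T&Y_{k+1}-W^TY_k^{-1}W\end{pmatrix}
=L_0^*(Y_k\oplus Y_{k+1})L_0,\qquad
L_0=\begin{pmatrix}1&Y_k^{-1}W\\0&1\end{pmatrix}.
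$$
If $2k+2\le n$, the new matrix $Y$ has $\pi_{k+1}^2=E_{k+1}(0)=q_{k+1}^2$. Changing the sign of an entry of $W$ if necessary, we get $\pi_{k+1}=q_{k+1}$. The matrix $L^*YL$ now has all the prescribed values.
\end{proof}

Let $\cO\supseteq\cP$ be generated by the $p_k$ with $k>0$, the $P_{d,0}$ in $\cY$, and all $P_{d,r}$ with $r>0$ and $r\equiv\Lambda_d\pmod 2$.

\begin{Lemma}\label{closed}
These generators of $\cO$ are algebraically independent. Every element of $S(\g_e)^{\g_e}$ that is algebraic over $\cO$ lies in $\cO$.
\end{Lemma}

\begin{proof}
Give $x_{i,j;r}$ the weight $w_i+w_j$, where $w_i=n+1-\min(i,i')$. Write $\ini(f)$ for the component of $f$ of highest weight. The term indexed by $I$ in (\ref{P}) has weight $2\sum_{i\in I}w_i$, which is maximal only for $I=[d]$ and $I=[d]'$. So the three kinds of generators of $\cO$ have initial forms $\pi_k$, $\pi_{d/2}^2$ and $\Delta_{d,r}$. These are algebraically independent by Lemma~\ref{slice}. Hence so are the generators of $\cO$, and the initial forms of the elements of $\cO$ span the algebra $\cD_0$ generated by those of the generators.

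Suppose that $\lambda_{2k}=\lambda_{2k+1}$ is odd. Let $\tau_k$ be the automorphism of $\cS$ that negates rows and columns $2k$ and $2k+1$ of $X$. It belongs to the group $SO_2$ obtained by integrating (\ref{der}) for $CB=e_{2k,2k+1}-e_{2k+1,2k}$. So it fixes $S(\g_e)^{\g_e}$ and $\cO$ pointwise. It preserves weights, negates $\pi_k$, and fixes the other generators of $\cD$. Thus $\cD_0$ is the subalgebra of $\cD$ fixed by all the $\tau_k$.

Let $f\in\cS$ be algebraic over $\cO$ and fixed by all the $\tau_k$. The highest weight part of an equation for $f$ shows that $\ini(f)$ is algebraic over $\cD$. So $\ini(f)\in\cD$, and then $\ini(f)\in\cD_0$. Subtracting an element of $\cO$ lowers the weight of $f$, and $f\in\cO$ follows by induction.
\end{proof}

We can now prove Theorem~\ref{red}. Independence is contained in Lemma~\ref{closed}. By Lemma~\ref{aux} and the chain rule, the elements of $\cP^G$ involve no auxiliary variable. By Lemma~\ref{inv} they lie in $S(\g_e)^{\g_e}$.

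The pairs $(d,r)$ with $0\le r<\lambda_d$ and $r\equiv\Lambda_d\pmod2$ correspond to the even numbers $\Lambda_d-r$ in $[N]$. Each accounts for one element of $\cY$ or one Pfaffian, except for the pairs $(d,0)$ with $d$ odd and split. There are $\sum m$ exceptions, the sum being over all segments. Over the field generated by the $p_k$, the quotient $\Gamma(m+\kappa)/Q\Gamma(\kappa)$ for a chain has dimension $\sum_tm_t$. This supplies $\sum m$ further independent invariants, linear in the $h_d$. So $\cP^G$ has transcendence degree $\lfloor N/2\rfloor$.

Yakimova \cite{Y1} proved that the index of $\g_e$, that is, the minimal dimension of a coadjoint stabilizer, is the rank $\lfloor N/2\rfloor$ of $\g$. The differential of an invariant at a point of $\g_e^*$ lies in the stabilizer of that point. Hence every $f\in S(\g_e)^{\g_e}$ is algebraic over $\cP^G$. By Lemma~\ref{closed} we have $f\in\cO$. As $\cO$ is a polynomial algebra over $\cP$, we get $f\in\cP$. Finally $\cP^G$ is algebraically closed in $\cP$, because $G$ is connected. So $f\in\cP^G$, and the theorem is proved.

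\section{Sylvester minors}

In this section a chain $C$ is just a list of pairs of integers $m_t\ge1$, $\kappa_t\ge m_t-1$, for $t=1,\dots,s$. Let $R(C)$ be the polynomial algebra on the coordinates of $Q\in\Gamma(m)$ and $H\in\Gamma(m+\kappa)$. Let $A(C)$ be its subalgebra of invariants under $H\mapsto H+KQ$ for $K\in\Gamma(\kappa)$. This substitution changes each $H$-row of $\Syl(C,j)$ by a combination of $Q$-rows. So every minor that uses all the $Q$-rows is invariant, and the same holds for subchains.

By a \emph{generator} we mean a coordinate of $Q$, or a maximal minor of the matrix $\Syl$ for some subchain and some $j$. Let $p^-,h^-$ be the first coordinates of $Q,H$, and let $p^+,h^+$ be the last. Put $I^\pm_\beta=(p^\pm,(h^\pm)^\beta)$. Call a maximal minor \emph{right} if its subchain contains the last segment of $C$ and it uses the last column. Such a minor lies in $I_1^+$. Call a product of generators \emph{right of order $\beta$} if its factors include $p^+$, or include at least $\beta$ right minors. Such a product lies in $I_\beta^+$. Define \emph{left} in the same way.

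\begin{Theorem}\label{syl}
For every $\beta\ge0$, the space $A(C)\cap I^+_\beta$ is spanned by products of generators that are right of order $\beta$. In particular, the generators do generate $A(C)$.
\end{Theorem}

We shall use the Dedekind--Mertens lemma \cite{No} in the following form. For a polynomial $f$ over a commutative $F$-algebra, let $c(f)$ be the $F$-span of its coefficients. Then
\begin{equation}\label{DM}
c(f)\,c(g)^{r+1}=c(fg)\,c(g)^r\qquad\text{for }r\ge\deg f.
\end{equation}
(This follows from the usual statement about ideals by taking indeterminate coefficients and comparing degrees.)

We begin with the case $s=1$. Embed the algebra generated by the coefficients of $Q$ in $F[\xi,\eta]$ by writing $Q=\prod_{i=1}^m(\xi_i+\eta_iz)$. Put $[ij]=\xi_i\eta_j-\xi_j\eta_i$. For a polynomial $f(z)$ of formal degree $g$, put $f\langle i\rangle=\eta_i^gf(-\xi_i/\eta_i)$. Let $l=m+\kappa$ and $y_i=H\langle i\rangle$.

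Over $F(\xi,\eta)$, the common kernel of the linear forms $y_1,\dots,y_m$ consists of the multiples of $Q$. So each $f\in A(C)$ can be written uniquely as $\sum_\gamma c_\gamma y^\gamma$ with $c_\gamma\in F(\xi,\eta)$, and this expression is symmetric under $S_m$. For $f\ne0$, its lexicographically largest exponent $\gamma$ therefore satisfies $\gamma_1\ge\dots\ge\gamma_m$. Define
$$
\lc(f)=c_\gamma\prod_{i<j}[ij]^{\gamma_i-\gamma_j}.
$$
This is multiplicative in $f$, and it is invariant under the stabilizer $S_\gamma$ of $\gamma$. If $f$ is homogeneous of degree $D$ in $Q$, then $\lc(f)$ is homogeneous in $(\xi_i,\eta_i)$ of degree $d_i=D-l\gamma_i+\sum_r|\gamma_i-\gamma_r|$. Hence
\begin{equation}\label{jump}
d_{j+1}-d_j=(\gamma_j-\gamma_{j+1})(\kappa+2j).
\end{equation}

\begin{Lemma}\label{lead}
The function $\lc(f)$ is a polynomial. If $f\in I^+_\beta$, each of its monomials is divisible by $\prod_i\eta_i$ or by $\prod_i\eta_i^{\max(\beta-\gamma_i,0)}$. If $f\in I^-_\beta$, the same holds with $\xi$ in place of $\eta$.
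\end{Lemma}

\begin{proof}
The forms $y_i$ remain independent wherever the points $(\xi_i:\eta_i)$ are defined and distinct. So $c_\gamma$ can have poles only along the divisors $[ij]=0$.

Fix $i<j$, and let $O$ be the local ring of $F[\xi,\eta]$ at the prime $(\eta_i,\eta_j)$. For $r=i,j$ put $t_r=\eta_r/\xi_r$ and $v_r=y_r/(-\xi_r)^l$, and put $w=(v_i-v_j)/(t_i-t_j)$. The linear forms $v_i$, $w$ and $y_r$ $(r\ne i,j)$ have coefficients in $O$. By Hermite interpolation they are independent modulo its maximal ideal. Thus they are part of an $O$-basis of linear forms, and $f$ is a polynomial in them over $O$.

Take the coefficient of $\prod_{r\ne i,j}y_r^{\gamma_r}$ in $f$, and let $\phi\in O[v_i,w]$ be its component of degree $\gamma_i+\gamma_j$. As a form in $v_i$ and $v_j$, it is divisible by $v_j^{\gamma_j}$, by the maximality of $\gamma$. By symmetry it is also divisible by $v_i^{\gamma_j}$. The elements $v_i$ and $v_j=v_i-(t_i-t_j)w$ are distinct primitive linear forms over the factorial ring $O$. Hence $\phi=(v_iv_j)^{\gamma_j}\psi$ with $\psi\in O[v_i,w]$. Setting $v_j=0$ and $w=1$ gives
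\begin{equation}\label{eval}
\lc(f)=(\text{a unit of }O)\cdot\psi(t_i-t_j,1).
\end{equation}
Since $[ij]\in(\eta_i,\eta_j)$, there is no pole along $[ij]=0$. This proves the first assertion.

Let $f\in I_\beta^+$ and $\gamma_j<\beta$. Modulo $\eta_j$ we have $p^+=0$ and $y_j=(-\xi_j)^lh^+$. So $y_j^\beta$ divides $f$ modulo $\eta_j$, and therefore $\eta_j$ divides $\lc(f)$. Next suppose that $\gamma_i\ge\beta$, so that $i<j$. Modulo $\eta_i$, the form $\phi$ is divisible by $v_i^\beta$, while $v_j$ is still coprime to $v_i$. So $\psi$ is divisible by $v_i^{\beta-\gamma_j}$ modulo $\eta_i$. By (\ref{eval}), $\lc(f)$ lies in the primary ideal $(\eta_i,\eta_j^{\beta-\gamma_j})$.

Thus, if a monomial of $\lc(f)$ is not divisible by some $\eta_i$, then $\gamma_i\ge\beta$, and the monomial is divisible by $\eta_j^{\beta-\gamma_j}$ whenever $\gamma_j<\beta$. This is the second assertion. The third follows by reversing the order of the coefficients of $Q$ and $H$.
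\end{proof}

Let $W_j(d)$ be the space of symmetric polynomials in the pairs $(\xi_i,\eta_i)$ with $i>j$ that are homogeneous of degree $d$ in each pair. By the fundamental theorem on symmetric polynomials, $W_j(d)=c\big(\prod_{i>j}(\xi_i+\eta_iz)\big)^d$.

\begin{Lemma}\label{minor}
Each maximal minor of $\Syl(C,j)$ has leading monomial $y_1\cdots y_j$. Let $\epsilon,\epsilon'\in\{0,1\}$, and consider the minors that are left if $\epsilon=1$ and right if $\epsilon'=1$. Their images under $\lc$ span
$$
\Big(\prod_{i>j}\xi_i^{\epsilon}\eta_i^{\epsilon'}\Big)W_j(\kappa+2j-\epsilon-\epsilon').
$$
\end{Lemma}

\begin{proof}
Put $g=l+j-1$. For polynomials $f_1,\dots,f_m$ of formal degree $g$, we have
$$
\det(Q,zQ,\dots,z^{g-m}Q,f_1,\dots,f_m)=\pm\det(f_t\langle i\rangle)\Big/\prod_{i<r}[ir].
$$
Indeed, both sides are alternating $m$-linear forms on the $m$-dimensional quotient by the multiples of $Q$, and they agree when $f_t=z^{t-1}$.

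Take the $f_t$ to be $H,zH,\dots,z^{j-1}H$, followed by the monomials $z^{r_1},\dots,z^{r_{m-j}}$ that index the omitted columns. The left side is then the minor, up to sign. Laplace expansion of the right side gives the leading monomial $y_1\cdots y_j$, and
$$
\lc=\pm\det\big(\xi_i^{r_t}\eta_i^{g-r_t}\big)_{i>j,\ t\le m-j}\Big/\prod_{j<i<r}[ir].
$$
The conditions on the minor say that $\epsilon\le r_t\le g-\epsilon'$ for all $t$. These bialternants are homogenized Schur polynomials, and they form a basis of the stated space.
\end{proof}

\begin{Lemma}\label{single}
If $s=1$, then $A(C)\cap I^-_\alpha\cap I^+_\beta$ is spanned by products of generators that are both left of order $\alpha$ and right of order $\beta$.
\end{Lemma}

\begin{proof}
Take $f\ne0$ in this space, homogeneous in $Q$ and in $H$, with leading exponent $\gamma$. By induction on $\gamma$, it suffices to find a combination of such products that has the same degrees and the same leading term as $f$.

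By Lemma~\ref{lead}, $\lc(f)$ is a sum of $S_\gamma$-invariant polynomials of multidegree $(d_i)$, each divisible by a monomial $\mu^-\mu^+$. Here either $\mu^+=\prod\eta_i$, or $\beta\le\gamma_1$ and $\mu^+=\prod\eta_i^{\max(\beta-\gamma_i,0)}$. (If $\beta>\gamma_1$, the second monomial is a multiple of the first.) The monomial $\mu^-$ has the same description in terms of $\xi$ and $\alpha$. Consider one non-zero summand.

Form all products of $d_1$ coefficients of $Q$ and, for each column of the Young diagram of $\gamma$, one maximal minor of $\Syl(C,j)$, where $j$ is the length of that column. We impose the following restrictions. In the first case for $\mu^+$, one of the coefficients must be $p^+$. In the second case, the minors for the first $\beta$ columns must be right. We treat $\mu^-$ in the same way. There are enough coefficients for this, since $\mu^-\mu^+$ has degree at most $d_1$ in $(\xi_1,\eta_1)$.

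Exactly $\max(\beta-\gamma_i,0)$ of the first $\beta$ columns have length less than $i$. So Lemma~\ref{minor} and (\ref{jump}) show that these products have leading exponent $\gamma$, and that their images under $\lc$ have multidegree $(d_i)$ and span
$$
\mu^-\mu^+\prod_{j=0}^{m-1}W_j(r_j)
$$
for certain $r_j\ge0$. For $1\le j<m$, we have $r_j=0$ if $\gamma_j=\gamma_{j+1}$, and $r_j\ge\kappa+2j-2\ge j$ otherwise.

It remains to see that $\prod_jW_j(r_j)$ contains every $S_\gamma$-invariant polynomial of its multidegree. Let $f_1,\dots,f_k$ be the products of the factors $\xi_i+\eta_iz$ over the successive orbits of $S_\gamma$. The space of all such polynomials is $\prod_tc(f_t)^{b_t}$, where $b_1=r_0$, and $b_{t+1}-b_t=r_j\ge\deg f_t$ if the $t$th orbit ends at $j$. Iterating (\ref{DM}) gives
$$
c(f_t)^{b_t}\,c(f_{t+1}\cdots f_k)^{b_{t+1}}=c(f_t\cdots f_k)^{b_t}\,c(f_{t+1}\cdots f_k)^{b_{t+1}-b_t}.
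$$
Applying this for $t=k-1,\dots,1$ turns $\prod_tc(f_t)^{b_t}$ into $\prod_jW_j(r_j)$.
\end{proof}

To glue segments together we need one fact from linear algebra. For a subspace $M$ of a polynomial algebra, write $(M:v)=\{f\mid vf\in M\}$.

\begin{Lemma}\label{divide}
For $i=1,2$, let $M_i$ be a subspace of a polynomial algebra in which $v_i$ is one of the variables. Assume that $(M_i:v_i)\subseteq M_i$. Then every element of $M_1\otimes M_2$ that is divisible by $(v_1-v_2)^a$ lies in $(v_1-v_2)^a\big((M_1:v_1^a)\otimes(M_2:v_2^a)\big)$.
\end{Lemma}

\begin{proof}
By bounding degrees, and the set of variables that occur, we may assume that $M_i$ is finite dimensional. The images modulo $v_i$ of the spaces $(M_i:v_i^r)$ form a decreasing flag. Lift a basis adapted to this flag. We obtain elements $b\in(M_i:v_i^{r(b)})$, independent modulo $v_i$, such that the $v_i^rb$ with $0\le r\le r(b)$ form a basis of $M_i$.

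Write the given element as $\sum\phi_{b,b'}(v_1,v_2)\,b\otimes b'$, where $\phi_{b,b'}$ has degree at most $r(b)$ in $v_1$ and at most $r(b')$ in $v_2$. The $b\otimes b'$ are independent at $v_1=v_2=0$. So they are independent over $F[v_1]$ modulo $v_1-v_2$. Hence $(v_1-v_2)^a$ divides every $\phi_{b,b'}$, and dividing by it lowers both degrees by $a$.
\end{proof}

We now prove Theorem~\ref{syl} by induction on $s$, starting from Lemma~\ref{single}. For $s>1$, let $C_2$ be the last segment of $C$ and let $C_1$ be the rest. Write $(p,v_1)$ for the last coordinates of $(Q,H)$ on $C_1$, and $(p,v_2)$ for the first coordinates on $C_2$. Then $R(C)$ is obtained from $R=R(C_1)\otimes_{F[p]}R(C_2)$ by setting $v_1=v_2$. The product $G_1\times G_2$ of the two additive groups acts on $R$. Put $A_1=A(C_1)$ and $M=A(C_2)\cap I^+_\beta$. We use a bar for reduction modulo $p$.

Each $f\in A(C)$ has a unique $G_1\times G_2$-invariant extension $\tilde f\in R[p^{-1}]$. To construct it, fix $K\in G_1$ with last coordinate $1$, and replace $H$ on $C_1$ by $H-(v_1-v_2)KQ/p$. This shows that $\tilde f$ is a polynomial in $(v_1-v_2)/p$ with coefficients in $R(C)$. If $f\in I^+_\beta$, then the coefficients lie in $I_\beta^+$.

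Next let $f_1$ be a right minor for $C_1$, and let $f_2$ be a left minor for $C_2$. Expand each along the column containing only $p$ and $v_i$, to get $f_i=v_if_i^\flat+pf_i^\sharp$. The cofactor $f_i^\flat$ uses all the $Q$-rows, so it is invariant. If $f_2$ is also right, then $f_2^\flat\in I^+_1$.

Glue the two matrices, and let $f_1*f_2$ be the maximal minor that uses the columns of $f_1$ and $f_2$ other than the common one. Only two rows are shared. So Laplace expansion gives $f_1*f_2=f_1^\sharp f_2^\flat-f_1^\flat f_2^\sharp$ in $R(C)$, for a suitable choice of sign. The invariant $f_1f_2^\flat-f_1^\flat f_2\in R$ therefore restricts to $p\,(f_1*f_2)$, whence
\begin{equation}\label{star}
p\,\widetilde{f_1*f_2}=f_1f_2^\flat-f_1^\flat f_2\equiv(v_1-v_2)f_1^\flat f_2^\flat\pmod p.
\end{equation}
If $f_2$ is right, then so is $f_1*f_2$.

By the induction hypothesis, $(\bar A_1:v_1^a)$ is spanned by the images of elements
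$$
g_1f_{1,1}^\flat\cdots f_{1,a}^\flat,
$$
where $g_1$ is a product of generators and the $f_{1,t}$ are right minors for $C_1$. By Lemma~\ref{single}, $(\bar M:v_2^a)$ is spanned by the images of elements
$$
g_2f_{2,1}^\flat\cdots f_{2,a}^\flat,
$$
where $g_2$ is a product of generators, the $f_{2,t}$ are left minors for $C_2$, and $g_2f_{2,1}\cdots f_{2,a}$ is right of order $\beta$. These elements lie in $A_1$ and $M$ respectively. So $\bar A_1$ and $\bar M$ satisfy the hypothesis of Lemma~\ref{divide}.

Now take $f\in A(C)\cap I^+_\beta$, and let $a\ge0$ be minimal such that $g=p^a\tilde f$ lies in $R$. Then $g$ is an invariant in $I_\beta^+R$. Torsion-free $F[p]$-modules are flat, so $g\in A_1\otimes_{F[p]}M$. If $a=0$, the induction hypothesis and Lemma~\ref{single} show that $f$ has the required form.

If $a>0$, then $\bar g$ is divisible by $(v_1-v_2)^a$, because $\tilde f$ is a polynomial in $(v_1-v_2)/p$. By Lemma~\ref{divide} and (\ref{star}), there is a combination $f_0$ of products
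$$
g_1g_2\prod_{t=1}^a(f_{1,t}*f_{2,t}),
$$
all right of order $\beta$, such that $p^a\tilde f_0\equiv g\pmod p$. Replacing $f$ by $f-f_0$ lowers $a$. An induction on $a$ completes the proof of Theorem~\ref{syl}.

\section{Proof of the main theorem}

We return to the notation of \S\S1--2, and put $A=\cP^G$. By Theorem~\ref{red}, $A=S(\g_e)^{\g_e}$.

Distinct maximal chains have no variables in common. So $A$ is the tensor product of the invariant algebras of the maximal chains and the polynomial algebra on the remaining generators of $\cP$. The algebra of a chain that does not start at $0$ is $A(C)$. For a chain that starts at $0$, it is the image of $A(C)$ under $p_0\mapsto1$, since an invariant can be homogenized in $Q$. Thus Theorem~\ref{syl} gives the statement about $S(\g_e)^{\g_e}$ in part (i) of the Main Theorem.

\begin{Lemma}\label{free}
If $(*)$ holds, then $A$ is freely generated by $\cY$, the $p_k$ with $k>0$, and the minors listed in {\rm(a)--(c)}.
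\end{Lemma}

\begin{proof}
We may treat one maximal chain at a time. In case (a), Theorem~\ref{syl} supplies just one minor, and it is non-zero of degree one in $H$.

In cases (b) and (c), let $\kappa$ refer to the first segment. Since $p_0=1$, there is a unique way to make $h_0=\dots=h_\kappa=0$ using only the first $\kappa+1$ coordinates of $K$. So restriction identifies the invariants with those functions on the subspace $h_0=\dots=h_\kappa=0$ that are invariant under the remaining coordinates of $K$. The minors (b) restrict to $\pm h_d$ for $\kappa<d\le\kappa+m$. This settles case (b).

In case (c) with $2m+2=n$, no coordinate of $K$ remains, and the extra minor restricts to $\pm h_{2m+1}$. In case (c) with $2m+2<n$, one coordinate remains. It translates $(h_{2m+1},h_{2m+2})$ by multiples of $(p_m,p_{m+1})$. The invariants of this action are generated over the other variables by $p_mh_{2m+2}-p_{m+1}h_{2m+1}$. Up to sign, this is the restriction of the extra minor.
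\end{proof}

\begin{Lemma}\label{notfree}
If $(*)$ fails, then $A$ is not a polynomial algebra.
\end{Lemma}

\begin{proof}
Grade $A$ by degree in the $h_d$. Then $A_0$ is the polynomial algebra on $\cY$ and the $p_k$. Suppose that $A$ is polynomial. Then $\operatorname{Spec}A_0$ is a smooth closed subvariety of the smooth variety $\operatorname{Spec}A$. So its conormal module $A_+/A_+^2$ is projective over $A_0$, and so is the direct summand $A_1$.

Let $\varepsilon_k$ be the coordinates on $G$, numbered so that $K=\sum_k\varepsilon_kz^{k-a}$ on the segment $[a,b]$. There is an exact sequence
$$
0\to A_1\to\bigoplus_dA_0h_d\to\bigoplus_kA_0\varepsilon_k\to\mathcal N\to0,
$$
in which the middle map sends the coefficients of $H$ to those of $KQ$. Hence $\mathcal N$ has projective dimension at most $2$.

Let $(*)$ fail at $d=2k$. Then $[k-1,k]$ and $[k,k+1]$ lie in segments, and no segment containing $k$ starts at $0$. Let $\mathfrak p$ be the ideal of $A_0$ generated by the $p_i$ with $i$ in a segment containing $k$. It is generated by variables, including $p_{k-1},p_k,p_{k+1}$, so it is a proper ideal of height at least $3$.

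Sending $\varepsilon_k$ to $1$ and the other $\varepsilon_i$ to $0$ defines a map $\mathcal N\to A_0/\mathfrak p$. So $\varepsilon_k\ne0$ in $\mathcal N$. Applying (\ref{DM}) to $K$ and $Q$ on each segment containing $k$, we see that a power of $\mathfrak p$ kills $\varepsilon_k$. Thus $\mathcal N$ has an associated prime of height at least $3$. By the Auslander--Buchsbaum formula its projective dimension is at least $3$, a contradiction.
\end{proof}

It remains to pass to the enveloping algebra. The elements of $\cY$ are homogeneous in the usual grading, and $p_k$ and $h_d$ have degrees $k$ and $d+1$. The minors are homogeneous as well. Indeed, number the columns, the $Q$-rows and the $H$-rows of $\Syl(C,j)$ from $0$. Then a non-zero entry in row $i$ and column $c$ is $p_{a_0+c-i}$ or $h_{2a_0+c-i}$.

Symmetrization is an isomorphism of $\g_e$-modules $S(\g_e)\to U(\g_e)$, and it sends a homogeneous element to an element with that symbol \cite[2.4.10--2.4.11]{Dix}. By induction on the filtration degree, it sends homogeneous generators of $S(\g_e)^{\g_e}$ to generators of $Z(\g_e)$, and free ones to free ones. Finally, the algebras $Z(\g_e)$ and $S(\g_e)^{\g_e}$ are isomorphic by Duflo's theorem \cite[10.4.5]{Dix}. So Lemma~\ref{notfree} applies to $Z(\g_e)$ too. This proves the Main Theorem.

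We end by recording what this says about Premet's conjecture.

\begin{Corollary}
For every nilpotent element $e$ of a classical Lie algebra $\g$, the algebra $Z(\g_e)$ is finitely generated. It fails to be polynomial exactly when $\g$ is orthogonal and the Jordan type of $e$ violates $(*)$. Such elements exist in $\mathfrak{so}_N$ if and only if $N\ge14$.
\end{Corollary}

\begin{proof}
Types $A$ and $C$ are covered by \cite[Theorems 4.2 and 4.4]{PPY}, and types $B$ and $D$ by the Main Theorem. The partition $(3,3,2,2,2,2,1^{N-14})$ violates $(*)$ for every $N\ge14$.

Conversely, suppose that $(*)$ fails at $d$. Then $d-1$ and $d+1$ are split, so $\lambda_{d-1},\dots,\lambda_{d+2}$ are even. Since $\lambda_1>\lambda_d=\lambda_{d-1}$, we have $d\ge4$ and $\lambda_1\ge3$. If $\lambda_2=2$, the parts equal to $2$ would be paired as $\{2,3\},\{4,5\},\dots$, and $d-1$ would not be split. So $\lambda_2\ge3$ and $N\ge14$. This recovers the result of \cite{CM1} for $N\le13$.
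\end{proof}

\end{document}
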